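# A short proof of the Guido–Isola theorem on singular traceability exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido and Isola proved that the exponents $\alpha$ for which $|A|^\alpha$ has a finite nonzero singular trace form an interval. Its endpoints are the Matuszewska indices of the compact operator $A$, and it contains the abscissa of convergence of $\operatorname{Tr}|A|^\alpha$. We prove this directly from the eigenvalue inequalities of Weyl and Ky Fan. The trace is obtained by summing eigenvalues over finite windows. Each of the two index inequalities supplies one end of a window, and there is no distinction between summable and nonsummable operators.

## 1. The theorem and its background

Let $H$ be an infinite-dimensional Hilbert space. A *trace* is an additive, positively homogeneous map $\tau:B(H)_+\to[0,\infty]$ such that $\tau(Z^*Z)=\tau(ZZ^*)$ for all $Z$. The last condition is equivalent to unitary invariance [Di2, I.6.1]. A trace is *singular* if it vanishes on operators of finite rank. A positive operator $T$ is *singularly traceable* if $0<\tau(T)<\infty$ for some singular trace $\tau$.

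For compact $X$, let $\mu_X(0)\ge\mu_X(1)\ge\cdots$ be its singular values. For real $t\ge0$ put
$$\mu_X(t)=\mu_X(\lfloor t\rfloor),\qquad \sigma_X(t)=\int_0^t\mu_X .$$

Operators of finite rank have no singularly traceable powers, so let $A$ be compact of infinite rank. For $\lambda>1$ set
$$U(\lambda)=\limsup_{t\to\infty}\log\frac{\mu_A(t)}{\mu_A(\lambda t)},\qquad
L(\lambda)=\liminf_{t\to\infty}\log\frac{\mu_A(t)}{\mu_A(\lambda t)}.$$
Define $\underline\delta,\overline\delta,d\in[0,\infty]$ by
$$\frac1{\underline\delta}=\lim_{\lambda\to\infty}\frac{U(\lambda)}{\log\lambda},\qquad
\frac1{\overline\delta}=\lim_{\lambda\to\infty}\frac{L(\lambda)}{\log\lambda},\qquad
\frac1d=\liminf_{t\to\infty}\frac{-\log\mu_A(t)}{\log t}.$$
The existence of the two limits is checked in Section 3.

**Theorem** (Guido–Isola [GI, Theorem 2.3, with Proposition 1.1 and Theorem 1.4]).

**(a)** *For $0<\alpha<\infty$, the operator $|A|^\alpha$ is singularly traceable if and only if $\underline\delta\le\alpha\le\overline\delta$.*

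**(b)** *We have $\underline\delta\le d\le\overline\delta$. In particular, $|A|^d$ is singularly traceable if $0<d<\infty$.*

**(c)** *If $\alpha>d$, then $|A|^\alpha$ is trace class. If $0<\alpha<d$, then $\limsup_{t\to\infty}\sigma_{|A|^\alpha}(t)/\log t=\infty$.*

Part (a) is the main assertion. Part (c) says that $d$ is the abscissa of convergence of $\operatorname{Tr}|A|^\alpha$. For $A=|D|^{-1}$, it also identifies $d$ with the Hausdorff dimension of a spectral triple $(\mathcal A,H,D)$.

### Previous results

The simplest proof I know passes through *eccentricity*. For positive compact $T$, put $S(t)=\int_0^t\mu_T$ if $T$ is not trace class, and $S(t)=\int_t^\infty\mu_T$ if it is. Call $T$ eccentric if $1$ is a limit point of $S(2t)/S(t)$ as $t\to\infty$. That proof combines two equivalences.

1. Singular traceability is equivalent to eccentricity. This is due to Varga [V] and Albeverio–Guido–Ponosov–Scarlatti [AGPS], following Dixmier [Di1]. It is quoted without proof in [GI].
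2. Eccentricity is equivalent to the index inequalities [GI, 1.5–1.9]. This is a theorem of Karamata type; compare [BGT, §2.6].

Both equivalences distinguish the two definitions of $S$.

The theorem was extended to semifinite factors in [GI2]. Traces can also be studied through the description of commutator spaces in [DFWW], or through Pietsch's correspondence with shift-invariant functionals [Pi, SSUZ]. Those approaches need a structure theorem first, and one must then still produce a positive functional from the index inequalities.

### What is new

The contribution is the proof. It replaces both equivalences by one cycle of three short implications, built on the two-ended condition (iii) below.

- Neither the Varga–AGPS criterion nor a Karamata theorem is used. The function $S$ and the case distinction disappear.
- Necessity follows from one identity, with no estimates of partial sums or tails.
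- One formula gives the trace in all cases, including the endpoints of the interval and trace-class operators.

Section 4 also gives a short proof that the resulting functionals on a spectral triple are tracial. It does not need the Hölder inequality proved for this purpose in the appendix of [GI].

Several ingredients are borrowed. Deriving additivity from Ky Fan's principle is Dixmier's idea [Di1]. The dilation invariance in Step 1 is well known; see [GI1]. Eigenvalue sums over finite windows occur in [KS] and [SSUZ]. The double use of one integral bound in Step 2 is modelled on the proof of the Datko–Pazy stability theorem [Pa, §4.4]. I could not search the literature, so the comparison above is with the proofs known to me.

## 2. A criterion for singular traceability

We use two textbook facts about positive compact operators $X,Y$ [GK, Chapter II]. Weyl's inequalities give
$$\mu_X(t)\le\mu_{X+Y}(t)\le\mu_X(t/2)+\mu_Y(t/2).\tag{1}$$
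Ky Fan's principle says that, for an integer $n$, the number $\sigma_X(n)$ is the maximum of $\operatorname{Tr}(PX)$ over projections $P$ of rank at most $n$. It gives
$$\sigma_{X+Y}(t)\le\sigma_X(t)+\sigma_Y(t)\le\sigma_{X+Y}(2t)$$
for integer $t$; for the second inequality, take the join of maximizing projections for $X$ and $Y$. This extends to real $t$, since the first two expressions are affine between integers and the third is concave. Hence
$$0\le\sigma_X(t)+\sigma_Y(t)-\sigma_{X+Y}(t)\le t\,\mu_{X+Y}(t).\tag{2}$$

**Proposition 1.** *Let $T$ be positive, compact and of infinite rank. Write $\mu=\mu_T$ and $w(t)=t\mu(t)$. The following are equivalent.*

**(i)** *$T$ is singularly traceable.*

**(ii)** *For every integer $N\ge2$,*
$$\liminf_{t\to\infty}\frac{w(Nt)}{w(t)}\le1\le\limsup_{t\to\infty}\frac{w(Nt)}{w(t)}.$$

**(iii)** *There are windows $[a,b]$ whose boundary terms are negligible compared with their mass:*
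$$\inf_{1\le a<b<\infty}\ \frac{w(a)+w(b)}{\int_a^b\mu}=0.$$

### Step 1: (i) implies (ii)

Let $\tau$ be a singular trace with $\tau(T)=1$. For a bounded nonnegative sequence $(s_n)_{n\ge0}$, write
$$\tau[s_n]=\tau\Big(\sum_n s_n|e_n\rangle\langle e_n|\Big),$$
where $(e_n)$ is an orthonormal sequence. Any other orthonormal sequence $(f_n)$ gives the same value: take $Z=\sum\sqrt{s_n}\,|f_n\rangle\langle e_n|$. By singularity, the value is unchanged if finitely many terms are altered or deleted.

For $0\le r<N$ we have $\mu(N(n+1))\le\mu(Nn+r)\le\mu(Nn)$. Since traces are monotone, $\tau[\mu(Nn+r)]=\tau[\mu(Nn)]$. Splitting the eigenvalues of $T$ by their index modulo $N$ therefore gives
$$\tau[N\mu(Nn)]=\tau[\mu(n)]=1 .$$
The ratio of these two sequences is $w(Nn)/w(n)$ for $n\ge1$. By monotonicity, it cannot be eventually at least a constant $c>1$, or eventually at most a constant $c<1$. This proves (ii).

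### Step 2: (ii) implies (iii)

Suppose that (iii) fails. Then there is $C>0$ such that
$$\int_a^b\mu\le C\big(w(a)+w(b)\big)\qquad(1\le a<b).$$
Fix an integer $N>2$. The two halves of (ii) provide $x\ge N$ and $y\ge2x$ with
$$w(x/N)\le2w(x),\qquad w(Ny)\le2w(y).$$
Consider the expanding windows $[x/s,sy]$ and their boundary terms $E(s)=w(x/s)+w(sy)$. By our choice, $E(N)\le2E(1)$.

For $2\le s\le N$, the window contains the nonoverlapping intervals $[x/2,x]$ and $[y/2,y]$. Since $\mu$ is nonincreasing,
$$\tfrac12E(1)\le\int_{x/s}^{sy}\mu\le C\,E(s).$$
Also $\int_2^NE(s)\,\frac{ds}s=\int_{x/N}^{x/2}\mu+\int_{2y}^{Ny}\mu$, by a change of variables. Consequently
$$\frac{E(1)}{2C}\log\frac N2\ \le\ \int_2^NE(s)\,\frac{ds}s\ \le\ \int_{x/N}^{Ny}\mu\ \le\ C\,E(N)\ \le\ 2C\,E(1).$$
Thus $\log(N/2)\le4C^2$ for every $N$, which is absurd.

### Step 3: (iii) implies (i)

For each $j\ge1$ choose $1\le a_j<b_j$ such that
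$$w(a_j)+w(b_j)\le\frac{M_j}{j^2},\qquad\text{where } M_j=\int_{a_j}^{b_j}\mu .$$
For positive compact $X$, define
$$\tau_j(X)=\frac1{M_j}\int_{ja_j}^{jb_j}\mu_X .$$
Since $\int_c^{jc}\mu\le jw(c)$ for every $c>0$, we have
$$|\tau_j(T)-1|\le1/j.\tag{3}$$

Let $\mathcal C$ be the set of positive compact $X$ for which there is $K\ge1$ with $\mu_X(t)\le K\mu(t/K)$ for all $t\ge0$. It contains $T$ and all positive operators of finite rank. By (1), it is a cone, and for $X,Y\ge0$ we have $X+Y\in\mathcal C$ if and only if $X,Y\in\mathcal C$.

If $X\in\mathcal C$ has constant $K$, then $(\tau_j(X))_j$ is bounded, because for $j\ge K$
$$\tau_j(X)\le\frac{K^2}{M_j}\int_{a_j}^{jb_j}\mu\le2K^2 .$$

If $X+Y\in\mathcal C$ has constant $K$ and $j\ge K$, then $jc\,\mu_{X+Y}(jc)\le jK\,w(c)$ for every $c>0$. Applying (2) at $t=ja_j$ and $t=jb_j$ gives
$$|\tau_j(X)+\tau_j(Y)-\tau_j(X+Y)|\le\frac{jK\big(w(a_j)+w(b_j)\big)}{M_j}\le\frac Kj.\tag{4}$$

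Let $\operatorname{Lim}$ be any generalized limit, that is, a positive linear extension of the ordinary limit to $\ell^\infty$. Set
$$\tau(X)=\begin{cases}\operatorname{Lim}_j\tau_j(X),&X\in\mathcal C,\\ \infty,&X\in B(H)_+\setminus\mathcal C.\end{cases}$$
This map is positively homogeneous, and it is additive by (4). It is a trace, since $Z^*Z$ and $ZZ^*$ are either both noncompact or both compact with the same singular values. It is singular because $ja_j\to\infty$. Finally, $\tau(T)=1$ by (3). ∎

## 3. Proof of the Theorem

It remains to unwind the definitions of the indices.

**(a)** The functions $U$ and $L$ are nondecreasing with values in $[0,\infty]$. Telescoping gives $U(N^k)\le kU(N)$ and $L(N^k)\ge kL(N)$ for real $N>1$ and integers $k\ge1$. So for $N^k\le\lambda<N^{k+1}$,
$$\frac{U(\lambda)}{\log\lambda}\le\frac{k+1}k\,\frac{U(N)}{\log N},\qquad
\frac{L(\lambda)}{\log\lambda}\ge\frac k{k+1}\,\frac{L(N)}{\log N}.$$
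Let $\lambda\to\infty$ and then optimize over $N$, as in Fekete's lemma. This shows that the limits defining the indices exist, and that
$$\frac1{\underline\delta}=\inf_N\frac{U(N)}{\log N},\qquad
\frac1{\overline\delta}=\sup_N\frac{L(N)}{\log N}.\tag{5}$$
Since the limits can be computed along the integers, we may restrict (5) to integers $N\ge2$. Thus $\underline\delta\le\alpha\le\overline\delta$ if and only if
$$\log N-\alpha U(N)\le0\le\log N-\alpha L(N)\qquad\text{for all integers }N\ge2.$$
For $T=|A|^\alpha$, the two outer expressions are the lower and upper limits of $\log\big(w(Nt)/w(t)\big)$. So this is exactly condition (ii), and Proposition 1 proves (a).

Parts (b) and (c) are elementary, and we argue essentially as in [GI].

**(b)** Telescope $-\log\mu_A$ along the points $N^k$, and use monotonicity between them. This gives
$$\frac{L(N)}{\log N}\le\liminf_{t\to\infty}\frac{-\log\mu_A(t)}{\log t}\le\limsup_{t\to\infty}\frac{-\log\mu_A(t)}{\log t}\le\frac{U(N)}{\log N}.$$
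Now apply (5).

**(c)** If $d<\beta<\alpha$, then $\mu_A(t)\le t^{-1/\beta}$ for all large $t$, so $\mu_A^\alpha$ is integrable. If $\alpha<\beta<d$, then $\mu_A(t)\ge t^{-1/\beta}$ for arbitrarily large $t$. At those points
$$\sigma_{|A|^\alpha}(t)\ge t\mu_A(t)^\alpha\ge t^{1-\alpha/\beta},$$
which grows faster than $\log t$. ∎

## 4. Two complements

The proof of the Theorem is complete. We now recover two accompanying results of [GI].

### The functionals on a spectral triple are tracial

We use the following standard fact [Di2, I.6.1]. The positive operators on which a trace $\tau$ is finite span a two-sided ideal. The trace extends linearly to this ideal, and $\tau(xR)=\tau(Rx)$ for $R$ in the ideal and $x\in B(H)$.

Hence, if $R\ge0$ and $\tau(R)<\infty$, then $\varphi_R(x)=\tau(xR)$ is a positive functional on $B(H)$ of norm $\tau(R)$. If $\tau$ is singular, $\varphi_R$ vanishes on operators of finite rank, and so on all compact operators.

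**Proposition 2** ([GI, Theorem 2.4], extending [CGS]). *Let $D$ be self-adjoint with compact inverse. Let $\alpha>0$ and $T=|D|^{-\alpha}$, and let $\tau$ be a singular trace with $\tau(T)=1$. If $a\in B(H)$ preserves the domain of $D$ and $[D,a]$ is bounded, then*
$$\varphi_T(ax)=\varphi_T(xa)\qquad(x\in B(H)).$$
*In particular, $\varphi_T$ is a tracial state on the algebra of a spectral triple $(\mathcal A,H,D)$.*

*Proof.* After rescaling $D$ and $\tau$, assume $|D|\ge1$. Fix $r>1$. Let $P_k$ be the spectral projection of $|D|$ for $[r^k,r^{k+1})$; it has finite rank and is zero for $k<0$. Put $R=\sum_kr^{-k\alpha}P_k$. Then $T\le R\le r^\alpha T$, so
$$\|\varphi_R-\varphi_T\|=\tau(R-T)\le r^\alpha-1.$$

Let $|k-l|\ge2$, $m=\max(k,l)$ and $X=P_kaP_l$. One of $\|DX\|$ and $\|XD\|$ is at least $r^m\|X\|$, and the other is at most $r^{m-1}\|X\|$. Since $DX-XD=P_k[D,a]P_l$,
$$\|P_kaP_l\|\le\frac{\|[D,a]\|}{r^m-r^{m-1}}.$$
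These bounds are summable over all such pairs $k,l\ge0$. Hence $a$ differs by a compact operator from $a_{-1}+a_0+a_1$, where $a_i=\sum_lP_{l+i}aP_l$ converges strongly and $\|a_i\|\le\|a\|$.

We have $Ra_i=r^{-i\alpha}a_iR$, and so
$$\varphi_R(a_ix)=\tau(xRa_i)=r^{-i\alpha}\varphi_R(xa_i).$$
Since $\varphi_R$ vanishes on compact operators,
$$|\varphi_R(ax-xa)|\le2(r^\alpha-1)\,r^\alpha\|a\|\,\|x\|.$$
Letting $r\downarrow1$ proves the claim. ∎

### The eccentricity criterion

Condition (iii) is equivalent to eccentricity. Indeed,
$$\tfrac12w(2t)\le|S(2t)-S(t)|\le w(t),$$
so eccentricity means $\liminf_{t\to\infty}w(t)/S(t)=0$, as observed in [GI]. This is the same as $\inf_{t\ge1}w(t)/S(t)=0$, since $w/S$ is bounded away from zero on bounded subsets of $[1,\infty)$.

Condition (iii) implies that this infimum is zero, because $\int_a^b\mu$ is at most $S(b)$ in the nonsummable case and at most $S(a)$ in the summable case. For the converse, take $a=1$ in the nonsummable case. In the summable case let $b\to\infty$, noting that $w(b)\le2\int_{b/2}^b\mu\to0$.

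Thus Proposition 1 also yields the Varga–AGPS criterion, and shows that $|A|^\alpha$ is eccentric exactly when $\underline\delta\le\alpha\le\overline\delta$.
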